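# Radial limits on Teichmüller space by Fubini and Hahn–Banach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyachi proved that a bounded pluriharmonic function on Teichmüller space has a limit along the Teichmüller ray in almost every direction, and that the limit does not depend on the base point. We give a short proof of this theorem and of its companion, the F. and M. Riesz theorem. The proof uses neither Dumas's theorem on the Thurston measure nor disintegration of measures. It also replaces the appeal to Masur's theorem on asymptotic rays by a direct Hahn–Banach argument.

## 1. Results and previous work

Let $\mathcal T=\mathcal T_{g,m}$ be Teichmüller space, of dimension $n=3g-3+m\ge1$, with Teichmüller distance $d$. For $X\in\mathcal T$ and a nonzero measured foliation $F\in\mathcal{MF}$, let $r_F^X$ be the Teichmüller ray from $X$ with vertical foliation $F$. It depends only on $X$ and the class $[F]\in\mathcal{PMF}$.

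**Theorem 1.** *Let $u$ be a real pluriharmonic function on $\mathcal T$ that is bounded, or merely bounded below. There are a Borel set $E\subset\mathcal{PMF}$ of full Thurston measure, consisting of minimal, filling, uniquely ergodic foliations, and a Borel function $u^*\colon E\to\mathbb R$ such that*
$$\lim_{t\to\infty}u(r_F^X(t))=u^*([F])\qquad\text{for all }[F]\in E\text{ and all }X\in\mathcal T .$$

Taking real and imaginary parts covers bounded complex-valued functions.

**Theorem 2.** *If $f$ is bounded and holomorphic on $\mathcal T$, and $f^*$ is constant on a set of positive Thurston measure, then $f$ is constant.*

For bounded functions these results are due to Miyachi [Mi1, Theorems 3.1 and 1.2]. In §5 we also obtain them in his formulation on the Bers boundary [Mi1, Theorems 1.1 and 1.2].

**The known proof.** The only proof I know is that of [Mi1], whose method is used again in the sequel [Mi2]. It applies Fatou's theorem on the Teichmüller discs through one fixed point. To assemble these discs it uses:

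- Dumas's theorem [D, Corollary 5.9] that the resulting circle action on $\mathcal{PMF}$ preserves the Thurston measure;
- existence and uniqueness of the disintegration of that measure over $\mathbb{CP}^{n-1}$;
- unique ergodicity of irrational rotations, to identify the conditional measures.

It then changes the base point using Masur's theorem on asymptotic rays [Ma1] and a Schwarz lemma for the Kobayashi metric.

**What is new.** We keep Miyachi's ideas of slicing by discs and comparing asymptotic rays, but we quote none of the results just listed. There are two changes.

1. *We do not fix the base point.* On the space of all quadratic differentials, rotation is scalar multiplication in period coordinates, so it visibly preserves Lebesgue measure. The measure theory reduces to one application of Fubini's theorem (Lemma 3), which serves for both theorems.
2. *We prove the asymptotic property directly* (Lemma 4). Nearby differentials with the same vertical foliation differ by a closed one-form. By Hahn–Banach, this form can be chosen uniformly small along the leaves. A reader content to quote [Ma1] can skip this proof.

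The extension to functions bounded on one side comes at no cost.

The local product structure used in Lemma 3 is standard [Ma2, V, ABEM]. The Hahn–Banach duality between closed forms and transverse measures goes back to Sullivan [S]; see [Mc] for its use on surfaces. I have not seen it used to prove Masur's theorem.

## 2. Standard background

A nonzero integrable holomorphic quadratic differential $q$ has *natural coordinates* $x+iy$ away from its zeros and the punctures. They satisfy $\sqrt q=dx+i\,dy$ and are unique up to sign and translation. The vertical foliation $v(q)$ has transverse measure $|dx|$.

For $t\in\mathbb R$, the charts $x+ie^{-2t}y$ define a point $r_q(t)\in\mathcal T$. For $t\geq 0$ this is the Teichmüller ray of $q$. Rescaling $y$ preserves $v(q)$ and only shifts the parameter $t$.

Let $\mathcal Q$ be the space of marked quadratic differentials, over all points of $\mathcal T$, with simple zeros and with a simple pole at each puncture. In §§2–4 we replace the type $(1,1)$ by $(0,4)$. The standard identification of these two Teichmüller spaces respects rays, foliations and the Thurston measure class.

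We use four classical facts.

**(T) Teichmüller discs** [G]. For $q$ on $X$, the Beltrami coefficients $\zeta\bar q/|q|$ define a holomorphic map $\Phi_q\colon\mathbb D\to\mathcal T$ with
$$r_{e^{i\theta}q}(t)=\Phi_q(e^{-i\theta}\tanh t).$$
Every $Y\in\mathcal T$ equals $r_q(d(X,Y))$ for some $q$ on $X$.

**(HM) The Hubbard–Masur theorem** [HM, G]. There is a unique differential $q_{F,X}$ on $X$ with vertical foliation $F$. It depends continuously on $F$ and on $X$. By definition, $r_F^X=r_{q_{F,X}}$.

**(P) Period coordinates** [Ma2, V, PH]. The periods of $\sqrt q$ are local coordinates on $\mathcal Q$, with values in $\mathbb R^{2n}+i\mathbb R^{2n}$. Lebesgue measure in these coordinates defines a $\sigma$-finite measure $\lambda$ on $\mathcal Q$. The rotation $q\mapsto e^{i\theta}q$ multiplies periods by $e^{i\theta/2}$, so it preserves $\lambda$.

If $q\in\mathcal Q$ has no vertical saddle connection, it has an open coordinate neighbourhood $A+iB$ on which $v$ is the projection to $A$. Here $A$ is identified with an open subset of $\mathcal{MF}$, on which the Thurston measure $\mu$ is Lebesgue measure. We call $A+iB$ a *box*. (Triangulate $q$ by saddle connections. The absolute real periods of the edges are the weights of $v(q)$ on the dual train track.)

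**(UE) Unique ergodicity** [Ma2, K]. Call $F$ *generic* if:

- it has one prong at each puncture, three prongs at each other singularity, and no saddle connection;
- its transverse invariant measure is unique up to scale.

Then $\mu$-almost every $F$ is generic. The first condition fails only on countably many hyperplanes in train-track charts. The second is Masur's theorem, which cannot be avoided because it is the case $u=0$ of Theorem 1.

Fix a scale-invariant Borel set $\mathcal G\subset\mathcal{MF}$ of full measure consisting of generic foliations. Each $F\in\mathcal G$ is minimal and filling. It admits no Whitehead move, so every $q$ with $v(q)=F$ lies in $\mathcal Q$ and has no vertical saddle connection.

Finally, the Thurston measure $\mu^X$ on $\mathcal{PMF}$ is the normalized projection of the restriction of $\mu$ to $\{F:\|q_{F,X}\|\le1\}$. By homogeneity, for any $X$, a set is $\mu^X$-null exactly when the cone over it is $\mu$-null.

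## 3. Two lemmas

**Lemma 3.** *Let $N\subset\mathcal G$ be Borel, and let $U\subset\mathcal T$ be open and nonempty. Suppose that for each $q\in\mathcal Q$ over $U$ we have $v(e^{i\theta}q)\notin N$ for almost every $\theta$. Then $\mu(N)=0$.*

*Proof.* Let $Z$ be the set of $q\in\mathcal Q$ over $U$ with $v(q)\in N$. By rotation invariance and Fubini's theorem,
$$\lambda(Z)=\int_{\mathcal Q}\int_0^{2\pi}\mathbf 1_Z(e^{i\theta}q)\,\frac{d\theta}{2\pi}\,d\lambda(q)=0 .$$
Given $F\in N$, choose $X\in U$ and a box $A+iB$ about $q_{F,X}$ lying over $U$. The set $Z$ meets this box in $(N\cap A)+iB$, so $\mu(N\cap A)=0$. Countably many such open sets $A$ cover $N$. ∎

The next lemma is the generic case of Masur's theorem [Ma1].

**Lemma 4.** *If $q$ and $q'$ have area one and $v(q)=v(q')=F\in\mathcal G$, then $d(r_q(t),r_{q'}(t))\to0$ as $t\to\infty$.*

*Proof.* The area-one differentials with vertical foliation $F$ form a connected set. Indeed, they are the image of $\mathcal T$ under the continuous map that takes $X$ to $q_{F,X}$ and then rescales $y$. The conclusion of the lemma is an equivalence relation, so it suffices to treat $q'$ close to $q$.

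*Step 1: $q'$ differs from $q$ by a closed form.* Let $S$ be the flat surface of $q$ with its zeros and poles removed. Call a function or form *odd* if it is defined in each natural chart and changes sign with the chart, as $dx$ and $dy$ do. Equivalently, it is anti-invariant on the double cover defined by $\sqrt q$.

Consider smooth real closed odd forms with compact support in $S$,
$$\eta=a\,dx+b\,dy,\qquad |b|<1 .$$
The coefficients $a$ and $b$ are ordinary functions on $S$. The local primitives of $dx+i(dy+\eta)$ define a new flat structure on the same marked surface, unchanged near the singularities. This is a point $q_\eta\in\mathcal Q$ with periods $[\sqrt q]+i[\eta]$ and area $1+\int_S b\,dx\,dy$.

The point $q_\eta$ varies continuously in finite-dimensional linear families of forms. Since periods are local coordinates, we obtain two facts.

- We have $q'=q_\eta$ for some $\eta$. Indeed, by (P) the periods of $q'$ and $q$ differ by a small imaginary vector. By de Rham's theorem we can fix closed odd forms with compact support representing a basis of the real period space. Take $\eta$ to be the corresponding small linear combination.
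- We have $q_{\eta-dh}=q_\eta$ whenever $h$ is a smooth odd function with compact support and $|b-\partial_yh|<1$. Indeed, the path $q_{\eta-s\,dh}$, $0\le s\le1$, has constant periods and is therefore constant.

Fix $\eta$ with $q'=q_\eta$. Both areas are one, so $\int_S b\,dx\,dy=0$.

*Step 2: only $b$ matters.* In the flat charts at time $t$, the identity map from $r_q(t)$ to $r_{q_\eta}(t)$ has derivative
$$\begin{pmatrix}1&0\\ e^{-2t}a&1+b\end{pmatrix}.$$
Its dilatation tends uniformly to $\max\{1+b,(1+b)^{-1}\}$. Applying this to $\eta-dh$ in place of $\eta$ gives
$$\limsup_{t\to\infty}d(r_q(t),r_{q'}(t))\le\frac12\log\frac1{1-\|b-\partial_yh\|_\infty}$$
for every $h$ as in Step 1. It remains to show that $b$ lies in the uniform closure of the space of functions $\partial_yh$, with $h$ smooth, odd and compactly supported.

*Step 3: Hahn–Banach.* Suppose it does not. The Hahn–Banach theorem in $C_0(S)$ gives a finite signed measure $\sigma$ on $S$ with
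$$\int\partial_yh\,d\sigma=0\ \text{ for all }h,\qquad \int b\,d\sigma\ne0 .$$
In every flat rectangle the first condition says that $\sigma=\nu(dx)\,dy$ for some signed measure $\nu$. The positive and negative parts of these $\nu$ therefore define transverse invariant measures for $F$. They have no atoms, since $\sigma$ is finite and every leaf has infinite length. They are finite on short horizontal arcs ending at a singularity, since such an arc is the side of a flat rectangle.

By unique ergodicity, both are multiples of $|dx|$. Thus $\sigma$ is a multiple of area, which gives $\int b\,d\sigma=0$. This is a contradiction. ∎

## 4. Proofs of the theorems

We use two classical results on the unit disc [Du]. By Fatou's theorem, a positive harmonic function has finite radial limits almost everywhere. By the theorem of F. and M. Riesz, a bounded holomorphic function that is not identically zero has nonzero radial limits almost everywhere.

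**Proof of Theorem 1.** Adding a constant, assume $u>0$. Harnack's inequality on the discs of (T) gives
$$|\log u(X)-\log u(Y)|\le2\,d(X,Y).$$
For $F\in\mathcal G$, Lemma 4 shows that any two rays $r^X_F$ and $r^Y_F$ are asymptotic after a shift of parameter. Hence
$$\underline u(F)=\liminf_{t\to\infty}u(r_F^X(t)),\qquad \overline u(F)=\limsup_{t\to\infty}u(r_F^X(t))$$
do not depend on $X$. These functions are scale-invariant. They are Borel because $t$ may be restricted to rational values.

Let $N$ be the set of $F\in\mathcal G$ for which $\underline u(F)<\overline u(F)$ or $\overline u(F)=\infty$. For every $q\in\mathcal Q$, Fatou's theorem for $u\circ\Phi_q$ shows that $v(e^{i\theta}q)\notin N$ for almost every $\theta$. Lemma 3 with $U=\mathcal T$ gives $\mu(N)=0$. Take $E$ to be the projectivization of $\mathcal G\setminus N$, and put $u^*=\overline u$. ∎

**Proof of Theorem 2.** Let $c\in\mathbb C$ and suppose $f\not\equiv c$. Put $U=\{f\ne c\}$, and let $N$ be the set of $F\in\mathcal G$ for which $f^*([F])$ is defined and equals $c$. For $q$ over $U$, the bounded holomorphic function $f\circ\Phi_q-c$ is nonzero at the origin. By the Riesz theorem, $v(e^{i\theta}q)\notin N$ for almost every $\theta$. Lemma 3 gives $\mu(N)=0$. ∎

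## 5. The formulation on the Bers boundary

Embed $\mathcal T$ as a Bers slice, with compact closure $\overline{\mathcal T}$ and boundary $\partial\mathcal T$. Passing from $\mathcal{PMF}$ to $\partial\mathcal T$ is a change of variables. It uses the same published results as in [Mi1], and we claim no novelty for this step. For minimal filling $F$, these results are as follows.

- The length $\ell_\varphi(F)$ of $F$ in the hyperbolic 3-manifold of $\varphi\in\overline{\mathcal T}$, taken to be zero if $F$ is not realizable, is continuous in $\varphi$ [Br]. For $Y\in\mathcal T$ it is at most twice the hyperbolic length of $F$ on $Y$ [Be]. It is therefore at most $C_{g,m}\|q_{F,Y}\|^{1/2}$, since $\|q_{F,Y}\|$ is the extremal length of $F$.
- There is exactly one point $\Xi([F])\in\overline{\mathcal T}$ where this length vanishes. It is the boundary point whose ending lamination is the support of $F$ (the ending lamination theorem [BCM]).
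- Demailly's pluriharmonic measure on $\partial\mathcal T$ with pole $X$ is $\Xi_*\mu^X$ [Mi3].

**Corollary 5** ([Mi1, Theorems 1.1 and 1.2]). *Let $u$ be a bounded pluriharmonic function, and let $E$ be as in Theorem 1. The set $\Xi(E)$ has full pluriharmonic measure. There is a bounded Borel function $u^\partial$ on $\partial\mathcal T$ such that, for all $[F]\in E$ and $X\in\mathcal T$,*
$$r_F^X(t)\to\Xi([F])\qquad\text{and}\qquad u(r_F^X(t))\to u^\partial(\Xi([F])).$$
*If $u$ is holomorphic and $u^\partial$ is constant on a set of positive pluriharmonic measure, then $u$ is constant.*

*Proof.* The flat structure $x+ie^{-2t}y$ on $r_F^X(t)$ has vertical foliation $F$ and area $e^{-2t}\|q_{F,X}\|$. So $\ell_\varphi(F)=0$ at every accumulation point $\varphi$ of the ray, and the ray converges to $\Xi([F])$.

On $E$, the map $\Xi$ is thus a pointwise limit of continuous maps, hence Borel. It is injective there, because a uniquely ergodic measured lamination is determined up to scale by its support. An injective Borel map between standard Borel spaces has Borel image and Borel inverse [Ke, §15.A].

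We may therefore set $u^\partial=u^*\circ(\Xi|_E)^{-1}$ on $\Xi(E)$, and $u^\partial=0$ elsewhere. Since the pluriharmonic measure is $\Xi_*\mu^X$, the remaining assertions are Theorems 1 and 2. ∎
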